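\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Three Bidders Suffice for Linear Inefficiency in Sequential Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Three Bidders Suffice}
\institute{}
\maketitle

\begin{abstract}
We study the welfare lost when $m$ items are sold by consecutive first-price auctions to $n$ bidders, each of whom is additive or unit-demand. Feldman, Lucier and Syrgkanis exhibited an equilibrium that survives iterated elimination of weakly dominated strategies and loses a factor of $\Omega(\min\{n,m\})$. We raise this bound to $\Omega(m)$ using only three bidders. The loss in our instance occurs at \emph{every} pure equilibrium that survives the elimination, so the bound also applies to the price of stability. Both parameters are optimal: the loss never exceeds $m$, and with two bidders we show that it is at most $2$ at Markov equilibria that survive the elimination. Three-bidder lower bounds follow for gross substitutes, capacitated and budget-additive valuations. Finally, for additive and unit-demand bidders, we show that a uniformly random order of sale limits the loss at Markov equilibria to $O(n^2)$, however many items there are.
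\end{abstract}

\section{Introduction}

A seller has a list of lots to dispose of. She posts the order of sale and then takes sealed bids on one lot at a time, awarding each to the highest bidder at his bid. The rules are simple, but a bidder who looks ahead faces a complicated game. Whoever wins the present lot will bid differently later, so it can pay to let a rival win, or to buy a lot merely to keep it from him. How much welfare can such behavior destroy?

For the two most basic kinds of bidders, taken separately, the answer is reassuring. If all bidders are unit-demand, every pure subgame perfect equilibrium obtains half of the optimal welfare. If all are additive and dominated bids are eliminated, the outcome is optimal \cite{PST}. Feldman, Lucier and Syrgkanis \cite{FLS} discovered that mixing the two kinds is harmful. With $n$ bidders and $m$ items, an equilibrium that survives iterated elimination of weakly dominated strategies (IEWDS) can lose a factor of $\Omega(\min\{n,m\})$.

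Their construction leaves room for two positive results. First, it uses a new bidder for each item that is wasted. For a fixed group of bidders it gives only a constant, whereas the upper bound is $O(m)$. Second, it shows only that one equilibrium is bad. The same instance has an optimal equilibrium that survives IEWDS, in which its two additive bidders bid against each other on every item that both want.\footnote{Uniqueness is asserted in \cite{FLS} only for a variant in which the bids within a round are placed one after another.} One could therefore hope that the auction performs well when bidders are few, or when they coordinate on a good equilibrium.

We show that both hopes fail in a single instance. Call a pure equilibrium \emph{refined} if it survives IEWDS in each round, and \emph{Markov} if bids depend only on the payoff-relevant state (see Section~\ref{sec:model}). Our results are as follows.
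\begin{itemize}
\item With one additive bidder and two unit-demand bidders, every refined equilibrium can lose a factor of more than $m/38$, whatever the tie-breaking rule (Theorem~\ref{thm:main}). This is our main result.
\item The instance also gives three-bidder lower bounds for gross substitutes and capacitated valuations. A variant covers budget-additive valuations (Theorem~\ref{thm:ba}).
\item With two bidders, each additive or unit-demand, every Markov refined equilibrium obtains half of the optimum (Theorem~\ref{thm:two}). The worst-case loss at such equilibria is thus determined up to a constant for every $n$. It is at most $2$ for $n=2$, and $\Theta(m)$ for each $n\ge3$.
\item If the items are sold in uniformly random order and $h$ of the bidders are unit-demand, the loss at Markov equilibria is $O(h^2+1)$ (Theorem~\ref{thm:order}). So no instance with few additive and unit-demand bidders is bad for every order.
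\end{itemize}

\subsection{Related Work}

Paes Leme, Syrgkanis and Tardos \cite{PST} treated each round as an auction with externalities, characterized the bids that survive IEWDS, and proved that refined equilibria exist. We use their framework, which is developed further by Narayan, Prebet and Vetta \cite{NPV}. They also proved a linear lower bound with a constant number of bidders, but for general submodular valuations.

The closest work to ours is \cite{FLS}. From it and from \cite{PST} we take the plan of making an additive bidder give up many items to protect a prize at the end of the sale. We also take the device of letting a tiny difference in marginal values decide a large auction; our last two items are a variant of the last three in \cite{FLS}. What is new is the way a deviation is remembered and punished. In \cite{FLS} a long chain of bidders remembers it, and a second additive bidder raises the prices. Here two unit-demand bidders do both jobs. Dispensing with the second additive bidder is what removes the good equilibrium.

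Hassidim and Mansour \cite{HM} showed that without any refinement the price of anarchy is $\Theta(m)$ even for two additive bidders, and that it is $O(m)$ for subadditive bidders. Their bad equilibrium relies on dominated overbidding. Their characterization of unrefined equilibria also implies that every Walrasian outcome is attainable under suitable tie-breaking. Some refinement is therefore needed for a statement about all equilibria, such as ours. They go on to study a different refinement, optimistic conservative bidding, under which an adaptively chosen order gives the VCG outcome for unit-demand bidders. Our lower bound does not concern that refinement.

For two bidders with concave valuations over identical items, equilibria obtain a $1-1/e$ fraction of the optimum \cite{Bae,AV}, in the model of Gale and Stegeman \cite{GS}. Our two-bidder bound is for heterogeneous items. Guarantees for unit-demand bidders under incomplete information appear in \cite{ST}.

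\section{Model and Preliminaries}\label{sec:model}

There are $n\ge 2$ bidders and $m$ items, and all valuations are commonly known. A bidder with item values $v_j\ge0$ is \emph{additive} if he values a set $S$ at $\sum_{j\in S}v_j$, and \emph{unit-demand} if he values it at $\max_{j\in S}v_j$. He is \emph{budget-additive} with budget $B$ if he values it at $\min\{B,\sum_{j\in S}v_j\}$. The empty set has value $0$, and utility is value minus payment. We write $\SW$ for the total value of an outcome and $\OPT$ for the largest possible total value.

\paragraph{Sequential item auctions.}
The items are sold in an announced order by first-price auctions, with ties broken by any fixed rule. As in \cite{PST}, a bid is a real number $p\ge0$ or a symbol $p^+$. The bid $p^+$ beats $p$, loses to every larger number, and costs $p$. We consider subgame perfect equilibria (SPE) in pure strategies.

Suppose that bids depend on the past only through the identities of the winners, and fix a history. Let $\pi_i(j)$ be the eventual utility of bidder $i$ if bidder $j$ wins the current item, ignoring its price and all earlier payments. Then
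\[
d_i(j)=\pi_i(i)-\pi_i(j)
\]
is the most that $i$ would pay to take the item from $j$. We call the resulting one-shot game the \emph{stage auction}. A strategy profile of this kind is an SPE exactly when it induces a Nash equilibrium in every stage auction. If $j$ wins at price $p$ in such an equilibrium, then:
\begin{description}
\item[(E1)] $d_i(j)\le p$ for all $i\ne j$, since $i$ could bid slightly more than $p$.
\item[(E2)] If $p>0$, then $d_j(i)\ge p$ for some $i\ne j$, since $j$ could bid $0$.
\end{description}

\paragraph{Elimination of weakly dominated strategies.}
As in \cite{PST} and in the analysis of \cite{FLS}, elimination is applied to one stage auction at a time, from the last item backwards. For $p\ge0$, call a nonempty set $C$ of bidders \emph{$p$-contested} if every $i\in C$ has $d_i(j)>p$ for some $j\in C$. The \emph{dropout price} $\tau_i$ is the supremum of the prices $p$ at which $i$ belongs to a $p$-contested set, or $0$ if there are none. Equivalently, raise a price from $0$, and let a bidder leave as soon as he no longer wishes to outbid anyone who remains. Then $i$ leaves at price $\tau_i$.

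Paes Leme et al.\ proved that the bids of $i$ that survive IEWDS are, up to taking the closure, exactly those in $[0,\tau_i]$. They also proved that every stage auction has a pure Nash equilibrium in such bids (\cite{PST}; see also \cite[Section~2.3]{NPV}). We call a stage equilibrium \emph{admissible} if each bidder $i$ bids at most $\tau_i^+$.

\begin{definition}
A pure SPE is \emph{refined} if its bids depend only on the identities of past winners and form an admissible equilibrium in every stage auction. A pure SPE is \emph{Markov} if its bids depend only on the round and on the value that each non-additive bidder has for his current bundle.
\end{definition}

Backward induction shows that Markov refined equilibria exist for all the valuations above. If a stage auction has no externalities, so that $d_i(j)=v_i\ge0$ for all $j\ne i$, then no dropout price exceeds the second-highest $v_i$. By (E1) and (E2), a bidder of highest value then wins at the second-highest value.

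\paragraph{Price of anarchy and price of stability.}
For a given class of equilibria, these are the ratios $\OPT/\SW$ at the worst and at the best equilibrium, respectively. A lower bound on the second is a lower bound on the first.

\section{A Simple Example}\label{sec:example}

Consider one auction in the middle of a long sale, with bidders $a$, $u$ and $w$. The item is worth $1$ to $a$. If $w$ wins it, the later auctions change course: $w$ gains $0.9$, $a$ gains $2$, and $u$ loses $2$. If anyone else wins it, they are unaffected.

Bidder $a$ would like to stand aside and let $w$ win. He cannot arrange this, because $u$ would then outbid $w$. So $a$ may as well take the item, and he must pay $0.9$, the price at which $w$ gives up. He earns only $0.1$, the others pay nothing, and nothing relevant to the future has changed. The same thing can therefore happen in the next auction, and in any number of auctions after it. Two bidders with bounded stakes can hold up the prices of arbitrarily many items.

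The example is case (c) of the following lemma, which will solve almost every stage of our instance. We call $\mu$ the \emph{mover}, $g$ his \emph{gain}, and $r_i,r_j$ the \emph{resistances} of the other two bidders.

\begin{lemma}\label{lem:stage}
Consider a stage auction with three bidders $\mu,i,j$, where $d_\mu(i)=d_\mu(j)=g>0$. Put
\begin{gather*}
r_i=d_i(\mu),\qquad r_j=d_j(\mu),\qquad r=\max\{0,r_i,r_j\},\\
c_i=d_i(j),\qquad c_j=d_j(i),\qquad c=\min\{c_i,c_j\}.
\end{gather*}
In each case below an admissible equilibrium exists, and every admissible equilibrium has the stated outcome.
\begin{enumerate}
\item[(a)] If $c\le r<g$, then $\mu$ wins at price $r$.
\item[(b)] If $r_j<g<r_i$ and $c_i=c_j=0$, then $i$ wins at price $g$.
\item[(c)] If $g<r_j$ and $c_i>\max\{g,c_j\}$, then $i$ wins at price $\max\{g,c_j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the price in an admissible equilibrium.

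In case (a), an $r$-contested set must contain a bidder other than $\mu$. His resistance is at most $r$, so the set contains both $i$ and $j$, and $c_i,c_j>r$. This contradicts $c\le r$. Hence all dropout prices are at most $r$, and $p\le r<g$. By (E1), $\mu$ wins and $p=r$.

In cases (b) and (c), put $p^*=\max\{g,c\}$. A $p^*$-contested set cannot contain $\mu$ and cannot equal $\{i,j\}$, so none exists and $p\le p^*$. Since $\tau_\mu\le g<r$, (E1) shows that $\mu$ does not win. It then gives $p\ge g$ and $p\ge c$, so $p=p^*$. Bidder $j$ is not the winner, by (E2) in case (b) and by (E1) in case (c).

For existence, let $p$ be the stated price. The stated winner bids $p^+$, a second bidder bids $p$, and the third bids $0$. The second bidder is one of greatest resistance in case (a), $\mu$ in case (b), and $j$ in case (c). No loser gains by outbidding, and the winner prefers paying $p$ to losing to the bidder who would replace him. For each $0\le p'<p$, the winner and the second bidder form a $p'$-contested set, after adding $\mu$ in case (c) if $p=g$. So the bids are admissible. \qed
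\end{proof}

\section{Lower Bound for Three Bidders}\label{sec:main}

\begin{theorem}\label{thm:main}
For all $n\ge3$ and $m\ge6$ there is an instance with $n$ bidders and $m$ items with the following properties. One bidder is additive, two are unit-demand, and any others value nothing. Under every tie-breaking rule, refined equilibria exist, and each of them has $\OPT/\SW>m/38$.
\end{theorem}

\noindent\textbf{Informal Description.}
The additive bidder is $a$, and the unit-demand bidders are $u$ and $w$. During most of the sale, $u$ and $w$ can win only items that are worth very little to them. Whichever of them holds the better item is said to \emph{lead}. Four closing items turn the lead into substantial payoffs. For $(a,u,w)$ these are about $(6,1,1)$ if $w$ leads, and about $(4,3,0)$ if $u$ leads.

The closing items are preceded by $k$ rounds of two items each. The first item of round $t$ is $I_t$, which is worth about $1$ to $a$ and improves $w$'s holding. The second is $J_t$, which improves $u$'s holding just enough to overtake $w$ if $w$ has missed $I_t$. At the start, $w$ leads.

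Suppose that $a$ takes $I_t$. He gains about $1$, but $u$ then buys $J_t$ and takes the lead, which costs $a$ about $2$. The remaining rounds do not compensate him. In each of them $w$ tries to regain the lead and $u$ stands ready to stop him, so $a$ pays almost full value, as in Section~\ref{sec:example}. Hence $a$ leaves every $I_t$ to $w$.

It remains to explain why $u$, who defends the lead so firmly once he has it, does not keep $w$ from winning $I_t$ in the first place. To take the lead he would have to buy $J_t$ against the opposition of $a$. This costs about $2$, which is nearly his whole gain. Once that price is sunk, however, defending the lead costs him nothing, because it is $a$ who does the buying.

\medskip\noindent\textbf{The Lower Bound.}
We first take $n=3$ and $m=2k+4$ with $k\ge1$. The order of sale is
\[
I_1,J_1,\ I_2,J_2,\ \dots,\ I_k,J_k,\ Y_1,Y_2,Z_1,Z_2 .
\]
Put $\delta=1/(20(k+1)^4)$ and $\lambda_t=k+2-t$, and define
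\begin{equation}\label{eq:omega}
\omega_k=1,\qquad \omega_{t-1}=\omega_t-\lambda_t(2t-1)\delta\quad(1\le t\le k).
\end{equation}
The item values are as follows.
\begin{center}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{l||c|c||c|c|c|c}
 & $I_t$ & $J_t$ & $Y_1$ & $Y_2$ & $Z_1$ & $Z_2$\\\hline
$a$ (additive) & $\omega_t$ & $0$ & $0$ & $0$ & $9$ & $9$\\
$u$ (unit-demand) & $0$ & $2t\delta$ & $0$ & $4$ & $9$ & $9$\\
$w$ (unit-demand) & $2t\delta$ & $0$ & $1-\delta$ & $0$ & $9-\delta$ & $0$
\end{tabular}
\end{center}
The choice of $\delta$ ensures that
\begin{equation}\label{eq:small}
1-\frac1{10(k+1)}\le\omega_t\le1\quad\text{for all }t,\qquad (k+2)(2k+1)\delta<\frac1{10}.
\end{equation}

The \emph{level} $x$ of $u$ is the value of his current bundle. The \emph{level} $y$ of $w$ is the value of his current bundle plus $\delta$. The \emph{state} is the pair $(x,y)$, initially $(0,\delta)$. Winning $I_t$, $Y_1$ or $Z_1$ raises $y$ to $(2t+1)\delta$, $1$ or $9$, respectively. We say that $w$ \emph{leads} if $y>x$ and that $u$ \emph{leads} if $x>y$. Before $Y_1$, the level $x$ is an even multiple of $\delta$ and $y$ is an odd multiple, so one of the two leads.

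Fix a refined equilibrium. The \emph{payoff vector} at a history has three entries. The first is the value of the items that $a$ has yet to win, minus his future payments. The second and third are the final levels of $u$ and $w$, each minus that bidder's future payments. These differ from the true utilities by amounts that are already fixed at the history, so they can be used to compute the $d_i(j)$. We determine the payoff vector at every history by backward induction. The Markov property is not assumed.

\begin{lemma}\label{lem:Z}
Suppose that the state before $Z_1$ satisfies $0\le x\le5$ and $0<y\le2$. If $w$ leads, then $u$ wins $Z_1$, $a$ wins $Z_2$, and the payoff vector is $(9,y,y)$. If $u$ leads, the payoff vector is $(x+y,x,y)$.
\end{lemma}

\begin{proof}
The auction of $Z_2$ has no externalities. At any state $(x',y')$ the marginal values are $9$, $9-x'$ and $0$, so the price is $9-x'$ and the payoff vector is $(x',x',y')$.

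Before its price is deducted, the auction of $Z_1$ therefore yields $(9+x,x,y)$ if $a$ wins, $(9,9,y)$ if $u$ wins, and $(x,x,9)$ if $w$ wins. Take $u$ as the mover. Then
\[
g=9-x,\qquad r_w=c_w=9-y,\qquad r_a=x,\qquad c_a=9,
\]
so $r=c=9-y$. If $y>x$, Lemma~\ref{lem:stage}(a) shows that $u$ wins at price $9-y$, after which $a$ wins $Z_2$ for free. If $x>y$, Lemma~\ref{lem:stage}(c) with $i=a$ shows that $a$ wins at price $9-y$. \qed
\end{proof}

The lead now matters greatly to $a$. The items $Y_1$ and $Y_2$ make it matter to the other two bidders as well.

\begin{lemma}\label{lem:Y}
At any history just before $Y_1$, the payoff vector is $(6,1,1)$ if $w$ leads, and $(4+y,3+y,y)$ if $u$ leads. In the first case $w$ wins $Y_1$, $a$ wins $Y_2$, $u$ wins $Z_1$, and $a$ wins $Z_2$.
\end{lemma}

\begin{proof}
Consider $Y_2$ first. Here $x\le2k\delta$ and $y\le1$. The mover is $u$, and $c_a=c_w=0$. If $u$ wins, the state becomes $(4,y)$, and Lemma~\ref{lem:Z} gives $(4+y,4,y)$. Otherwise the state is unchanged.
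\begin{itemize}
\item \emph{Case 1: $w$ leads.} The alternative is $(9,y,y)$, so $g=4-y$, $r_a=5-y$ and $r_w=0$. By Lemma~\ref{lem:stage}(b), $a$ wins at price $4-y$. The payoff vector is $(5+y,y,y)$.
\item \emph{Case 2: $u$ leads.} The alternative is $(x+y,x,y)$, so $g=4-x$, $r_a<0$ and $r_w=0$. By Lemma~\ref{lem:stage}(a), $u$ wins for free. The payoff vector is $(4+y,4,y)$.
\end{itemize}
At $Y_1$ the mover is $w$, and $c_a=c_u=0$. If $w$ wins, he leads at level $1$, and Case 1 gives $(6,1,1)$. Otherwise the state is unchanged and his payoff is $y$, so $g=1-y$.

If $w$ already leads, then $r_a=r_u=y-1<0$, and he wins for free by Lemma~\ref{lem:stage}(a). If $u$ leads, then $r_u=3$ and $r_a=y-2<0$. By Lemma~\ref{lem:stage}(b), $u$ wins at price $1-y$, which gives $(4+y,3+y,y)$. \qed
\end{proof}

We turn to the $k$ rounds. Define $\gamma_{k+1}(y)=1$, and $\gamma_t(y)=\omega_t-\lambda_ty$ for $t\le k$. By \eqref{eq:omega},
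\begin{equation}\label{eq:gamma}
\gamma_{t+1}\bigl((2t+1)\delta\bigr)=\omega_t\qquad(1\le t\le k).
\end{equation}

\begin{lemma}\label{lem:round}
Let $1\le t\le k+1$, and consider any history just before $I_t$, where $I_{k+1}$ stands for $Y_1$. The payoff vector is
\[
G_t(y)=\bigl(6,\,1,\,\gamma_t(y)\bigr)\ \text{ if $w$ leads},\qquad
B_t(y)=\bigl(4+\lambda_ty,\,3+y,\,y\bigr)\ \text{ if $u$ leads}.
\]
If $w$ leads, then he wins $I_t$.
\end{lemma}

\begin{proof}
Since $\lambda_{k+1}=1$, the case $t=k+1$ is Lemma~\ref{lem:Y}. Let $t\le k$ and assume the claim for $t+1$. Before $I_t$ we have $x\le(2t-2)\delta$ and $y\le(2t-1)\delta$. We will use \eqref{eq:small} and the identity $\lambda_t=\lambda_{t+1}+1$ without comment.

\smallskip\noindent\emph{The auction of $J_t$.}
The state changes only if $u$ wins, in which case $x$ becomes $2t\delta$.
\begin{itemize}
\item \emph{Case 1: $w$ has won $I_t$.} Then $y=(2t+1)\delta$, and $w$ leads whoever wins $J_t$. By \eqref{eq:gamma}, every winner gives $(6,1,\omega_t)$. All $d_i(j)$ vanish, so the price is $0$ and this is the payoff vector.
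\item \emph{Case 2: $w$ has not won $I_t$, and $u$ leads.} Every winner gives $B_{t+1}(y)$. Again the price is $0$, and this is the payoff vector.
\item \emph{Case 3: $w$ has not won $I_t$, and $w$ leads.} Since $y<2t\delta$, a win by $u$ gives $B_{t+1}(y)$. Any other winner gives $G_{t+1}(y)$. With $u$ as the mover,
\[
g=2+y,\qquad r_a=2-\lambda_{t+1}y,\qquad r_w=\gamma_{t+1}(y)-y<1,\qquad c_a=c_w=0.
\]
By Lemma~\ref{lem:stage}(a), $u$ wins at price $2-\lambda_{t+1}y$. The payoff vector is
\[
L_t(y)=\bigl(4+\lambda_{t+1}y,\ 1+\lambda_ty,\ y\bigr).
\]
\end{itemize}

\noindent\emph{The auction of $I_t$.}
If $w$ wins, Case 1 gives $(6,1,\omega_t)$. Otherwise the state is unchanged, and the continuation is $L_t(y)$ or $B_{t+1}(y)$ according to who leads. In addition, $a$ receives $\omega_t$ if he is the winner. With $w$ as the mover, we have in both situations
\[
g=\omega_t-y>\tfrac12,\qquad c_a=\omega_t,\qquad c_u=0.
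\]
\begin{itemize}
\item If $w$ leads, then $r_u=\lambda_ty<\frac1{10}$ and $r_a=\omega_t+\lambda_{t+1}y-2<0$. By Lemma~\ref{lem:stage}(a), $w$ wins at price $\lambda_ty$. The payoff vector is $(6,1,\omega_t-\lambda_ty)=G_t(y)$.
\item If $u$ leads, then $r_u=2+y>g$, and $c_a>g$ because $y\ge\delta$. By Lemma~\ref{lem:stage}(c) with $i=a$, bidder $a$ wins at price $\omega_t-y$. He earns $y$ on this item, so the payoff vector is $B_{t+1}(y)+(y,0,0)=B_t(y)$. \qed
\end{itemize}
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Every stage auction above either has no externalities or falls under Lemma~\ref{lem:stage}. So each has an admissible equilibrium, and refined equilibria exist.

In any of them, $w$ leads at the start. By Lemma~\ref{lem:round} he wins $I_1$, and hence still leads after $J_1$. Repeating this argument, he wins every $I_t$ and leads before $Y_1$. By Lemma~\ref{lem:Y}, the final bundles are worth $9$ to $a$, $9$ to $u$ and $1-\delta$ to $w$. Thus $\SW<19$.

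We could instead give all the $I_t$ and both $Z_1,Z_2$ to $a$, give $Y_2$ to $u$, and give $Y_1$ to $w$. By \eqref{eq:small},
\[
\OPT\ \ge\ \sum_{t=1}^k\omega_t+18+4+(1-\delta)\ >\ k+22 .
\]
Therefore $\OPT/\SW>(k+22)/19>(2k+5)/38$. This proves the theorem for $n=3$ and even $m$. For odd $m$, append an item that nobody values.

For $n>3$, add bidders who value nothing. By backward induction, such a bidder is indifferent among all winners. He therefore belongs to no contested set and bids at most $0^+$. He cannot win a stage covered by Lemma~\ref{lem:stage}, since the mover would outbid him. In a stage without externalities he can win only an item to which everyone is indifferent. The analysis is thus unchanged. \qed

\section{Extensions of the Lower Bound}

The applications to valuation classes in \cite{FLS} need a number of bidders that grows with the bound. We can now obtain them with three.

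\paragraph{Gross substitutes.}
Additive and unit-demand valuations are both gross substitutes. So by Theorem~\ref{thm:main}, the price of stability over refined equilibria is $\Omega(m)$ for three gross substitutes bidders.

\paragraph{Capacitated valuations.}
A $\kappa$-capacitated bidder values a set at the sum of his best items in it, up to a personal limit of at most $\kappa$ items. Bidder $a$ has positive value for only $k+2$ items. Taking $k=\kappa-2$ gives a price of stability above $(\kappa+20)/19$ with three bidders, for every $\kappa\ge3$. This matches the upper bound of $O(\kappa)$ noted in \cite{FLS}.

\paragraph{Budget-additive valuations.}
The valuations of $u$ and $w$ are not budget-additive, so the instance has to be changed. We let their small values grow geometrically, so that the most recent acquisition still decides the lead. The proof is in Appendix~\ref{app:ba}.

\begin{theorem}\label{thm:ba}
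For every $m\ge6$ there is an instance with three budget-additive bidders and $m$ items in which every Markov refined equilibrium has $\OPT/\SW>m/40$.
\end{theorem}

We do not treat hard budgets on payments. There the continuation depends on prices as well as on winners, and the stage auctions have a different form.

\section{Tightness of the Lower Bound}

We begin with a standard deviation argument from \cite{PST,HM}. Let $S_i$ be the final bundle of bidder $i$, let $v_i$ be his valuation, and let $p_j$ be the price of item $j$.

\begin{lemma}\label{lem:basic}
In a pure SPE, each bidder $i$ pays at most $v_i(S_i)$. Moreover, for every item $j$ we have $v_i(\{j\})\le v_i(S_i)+p_j$ and $v_i(\{j\})\le\SW$.
\end{lemma}

\begin{proof}
Bidding $0$ throughout gives nonnegative utility, which proves the first claim. The two inequalities are clear if $j\in S_i$. Otherwise, $i$ can follow the equilibrium until $j$, bid slightly more than $p_j$, and bid $0$ afterwards. This adds at most slightly more than $p_j$ to his payment and is not profitable, so $v_i(\{j\})\le v_i(S_i)+p_j$. Finally, $p_j$ is at most the value of the bundle of its winner, who is not $i$. \qed
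\end{proof}

It follows that $\OPT\le m\cdot\SW$ for all subadditive valuations, so the order of growth in Theorem~\ref{thm:main} is optimal. The lemma also shows that any allocation gives the unit-demand bidders a total value of at most $2\,\SW$. We now show that the number of bidders is optimal too.

\begin{theorem}\label{thm:two}
With two bidders, each additive or unit-demand, every Markov refined equilibrium has $\OPT\le2\,\SW$.
\end{theorem}

\begin{proof}
Two unit-demand bidders are covered by the remark above. With two additive bidders no stage has externalities, and the outcome is optimal. So let $a$ be additive with values $\alpha_1,\dots,\alpha_m$, and let $u$ be unit-demand with values $\beta_1,\dots,\beta_m$, in order of sale. For a set $X$ of items, write $\alpha(X)$ and $p(X)$ for the sums of the $\alpha_t$ and of the equilibrium prices over $X$.

Let $A_t(s)$ be $a$'s utility from items $t,\dots,m$ when $u$'s bundle before item $t$ is worth $s$. For all $t\le m$ and all attainable $s$,
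\begin{equation}\label{eq:alt}
A_t(s)\ge\alpha_t+A_{t+1}(s),\qquad\text{or else}\qquad \beta_t>s\ \text{ and }\ A_t(s)\ge A_{t+1}(\beta_t).
\end{equation}
Indeed, if $u$ bids $0$ or $0^+$, then $a$ can win at an arbitrarily small price. If $u$ bids more, then $d_u(a)>0$ by admissibility, so $\beta_t>s$ by the Markov property. In that case $a$ can lose by bidding $0$.

On the equilibrium path, let $s_t$ be the value of $u$'s bundle after item $t$, with $s_0=0$, and put $\Gamma_t=A_t(s_{t-1})$, so that $\Gamma_{m+1}=0$. Let $S$ be the set of items won by $a$. Let $R$ consist of the items with $s_t>s_{t-1}$, and let $T$ consist of the other items won by $u$. For $t\in T$ we have $d_a(u)=\alpha_t$, so (E1) gives $\alpha(T)\le p(T)$.

We claim that for all $t\le m+1$ and attainable $s$ there is $t'\ge t$ in $R\cup\{m+1\}$ with
\begin{equation}\label{eq:merge}
A_t(s)\ \ge\ \alpha\bigl(R\cap[t,t')\bigr)+\Gamma_{t'} .
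\end{equation}
This is trivial for $t=m+1$, and we induct backwards. If the first alternative of \eqref{eq:alt} holds, or if the second holds and $t\notin R$, apply the claim at $t+1$. If the second holds and $t\in R$, then $\beta_t=s_t$. Hence $A_t(s)\ge\Gamma_{t+1}=\Gamma_t$, and we take $t'=t$.

For $t\in R$, (E1) gives $\Gamma_t\ge\alpha_t-p_t+A_{t+1}(s_{t-1})$. By \eqref{eq:merge}, there is then $t'>t$ in $R\cup\{m+1\}$ with
\[
\Gamma_t\ \ge\ \alpha\bigl(R\cap[t,t')\bigr)-p_t+\Gamma_{t'} .
\]
Apply \eqref{eq:merge} to $\Gamma_1=A_1(0)$, and then apply the last inequality repeatedly until $m+1$ is reached. The intervals obtained partition the items, so
\[
\alpha(S)-p(S)=\Gamma_1\ \ge\ \alpha(R)-p(R).
\]
Lemma~\ref{lem:basic} gives $p(R\cup T)\le s_m$. It also gives $\max_t\beta_t\le s_m+p(S)$, because $\beta_t\le s_m$ for $t\notin S$. Therefore
\begin{align*}
\OPT&\le\alpha(S)+\alpha(R\cup T)+\max_t\beta_t\\
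&\le\alpha(S)+\bigl(\alpha(S)-p(S)+s_m\bigr)+\bigl(s_m+p(S)\bigr)=2\,\SW .
\end{align*}
This completes the proof. \qed
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:two} settle the dependence on the total number of bidders. We leave open the case of one unit-demand bidder facing several additive bidders.

\section{The Impact of Item Ordering}

Feldman et al.\ \cite{FLS} asked whether a better order of sale can always repair the inefficiency. Our instance needs $w$ to meet the items $I_t$ in increasing order of value, and a random order has no long increasing subsequence. This observation gives a general bound, for which the seller needs no knowledge of the valuations.

\begin{theorem}\label{thm:order}
Suppose that $h$ bidders are unit-demand and the rest are additive. Let the order be drawn uniformly at random and announced, and let any pure Markov SPE be played for each order. Then $\OPT\le(25h^2+6)\,\E[\SW]$.
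\end{theorem}

\begin{proof}
Let $\alpha_j$ be the largest value of an additive bidder for item $j$, or $0$ if there is no such bidder. Put $\Lambda=\sum_j\alpha_j$ and $\alpha^*=\max_j\alpha_j$. By Lemma~\ref{lem:basic}, for every order we have $\alpha^*\le\SW$ and $\OPT\le\Lambda+2\,\SW$.

Call an item an \emph{upgrade} if, on the equilibrium path, it is won by a unit-demand bidder and strictly raises the value of his bundle. Suppose that $j$ is not an upgrade. By the Markov property, the continuation would be the same if an additive bidder of value $\alpha_j$ won it. So either that bidder wins $j$, or $p_j\ge\alpha_j$ by (E1). Revenue is at most $\SW$, so the items that are not upgrades contribute at most $2\,\SW$ to $\Lambda$.

Now fix a set of $N\ge1$ items and a unit-demand bidder. His upgrades in this set are sold in strictly increasing order of his values. We use the usual first-moment estimate for increasing subsequences. For an integer $\ell\ge4\sqrt N$, the probability that some $\ell$ items of the set are sold in such an order is at most
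\[
\binom N\ell\frac1{\ell!}\le\Bigl(\frac{e^2N}{\ell^2}\Bigr)^{\ell}\le2^{-\ell}.
\]
The expected number of his upgrades in the set is thus at most $4\sqrt N+1\le5\sqrt N$. Summing over bidders, the set contains at most $5h\sqrt N\le(N+25h^2)/2$ upgrades in expectation.

Apply this to the set $\{j:\alpha_j>z\}$, of size $N(z)$, and integrate:
\[
\E\Bigl[\sum_{j\text{ an upgrade}}\alpha_j\Bigr]\le\int_0^{\alpha^*}\frac{N(z)+25h^2}{2}\,dz=\frac{\Lambda+25h^2\alpha^*}{2}.
\]
It follows that $\Lambda\le4\,\E[\SW]+25h^2\alpha^*\le(25h^2+4)\,\E[\SW]$, which gives the theorem. \qed
\end{proof}

For any fixed number $h\ge2$ of unit-demand bidders and at least one additive bidder, the worst-case loss at Markov refined equilibria is therefore $\Theta(m)$ under the worst order and $O(1)$ under a random one. We do not know whether some order always achieves a constant that is independent of $h$.

\appendix

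\section{Budget-Additive Valuations}\label{app:ba}

We prove Theorem~\ref{thm:ba}. The items, their order and the numbers $\lambda_t$ are as in Section~\ref{sec:main}. Put $\varepsilon=1/(10(k+2)^3)$ and $q=4+\varepsilon$, and redefine
\[
\omega_k=1,\qquad\omega_{t-1}=\omega_t-(\lambda_t+1)\varepsilon .
\]
Then $0\le1-\omega_t\le1/(10(k+2))$ for all $t$. Choose $\delta>0$ so that $\eta_0=2^{2k+1}\delta$ satisfies $4\cdot9^k\eta_0<\varepsilon$. The values and budgets are as follows.
\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{c||c|c||c|c|c|c||c}
 & $I_t$ & $J_t$ & $Y_1$ & $Y_2$ & $Z_1$ & $Z_2$ & budget\\\hline
$a$ & $\omega_t+\varepsilon$ & $0$ & $0$ & $0$ & $9$ & $9$ & not binding\\
$u$ & $0$ & $2^{2t-1}\delta$ & $0$ & $q$ & $9$ & $9$ & $9$\\
$w$ & $2^{2t}\delta$ & $0$ & $1$ & $0$ & $9$ & $0$ & $9-\delta$
\end{tabular}
\end{center}

Define levels, the lead and payoff vectors as before, and fix a Markov refined equilibrium. Before $Y_1$, the number $y/\delta$ is a sum of distinct even powers of $2$ that includes $1$, and $x/\delta$ is a sum of distinct odd powers. Hence $x\ne y$ and $x+y<\eta_0$. If $w$ wins $I_t$, he leads after $J_t$. If he does not, then a win of $J_t$ puts $u$ in the lead.

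\paragraph{The closing items.}
Winning $Z_1$ raises the level of $u$ or $w$ to $9$, and winning $Z_2$ does the same for $u$. So Lemma~\ref{lem:Z} holds unchanged.

At $Y_2$, a win by $u$ gives $(x+q+y,\,x+q,\,y)$.
\begin{itemize}
\item If $w$ leads, then $g=x+q-y$, $r_a=9-x-q-y>g$ and $r_w=0$. By Lemma~\ref{lem:stage}(b), $a$ wins, which gives $(9-x-q+y,\,y,\,y)$.
\item If $u$ leads, then $g=q$, $r_a=-q$ and $r_w=0$. By Lemma~\ref{lem:stage}(a), $u$ wins for free.
\end{itemize}
At $Y_1$, a win by $w$ therefore gives $(10-x-q+y,\,1+y,\,1+y)$, and $g=1$.
\begin{itemize}
\item If $w$ leads, then $r_a=r_u=-1$. By Lemma~\ref{lem:stage}(a), $w$ wins for free.
\item If $u$ leads, then $r_u=x+q-1-y>1$ and $r_a=2x+2q-10<0$. By Lemma~\ref{lem:stage}(b), $u$ wins at price $1$, which gives $(x+q+y,\,x+q-1,\,y)$.
\end{itemize}

\paragraph{The rounds.}
Define the reference vectors
\begin{gather*}
G_t=(6-\varepsilon,\,1,\,\omega_{t-1}),\qquad B_t=(4+\lambda_t\varepsilon,\,3+\varepsilon,\,0),\\
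L_t=\bigl(4+\lambda_{t+1}\varepsilon,\,1+(\lambda_t+1)\varepsilon,\,0\bigr).
\end{gather*}
We have just shown that before $Y_1$ the payoff vector is within $\eta_0$, in each coordinate, of $G_{k+1}$ if $w$ leads and of $B_{k+1}$ if $u$ leads.

Suppose first that the continuation vectors equalled the reference vectors exactly. The auction of $J_t$ would then be a matter of indifference if $w$ had won $I_t$ or if $u$ led, with payoff vector $G_{t+1}$ or $B_{t+1}$, respectively. The other three stages would be as follows.
\begin{itemize}
\item At $J_t$, when $w$ leads but has missed $I_t$, the mover is $u$. Here $g=2+\varepsilon$, $r_a=2-\lambda_t\varepsilon$, $r_w=\omega_t$ and $c=0$. Lemma~\ref{lem:stage}(a) gives $L_t$.
\item At $I_t$, when $w$ leads, the mover is $w$. Here $g=\omega_t$, $r_u=(\lambda_t+1)\varepsilon$, $r_a<-\frac12$ and $c=0$. By Lemma~\ref{lem:stage}(a), $w$ wins, which gives $G_t$.
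\item At $I_t$, when $u$ leads, the mover is $w$. Here $g=\omega_t$, $r_u=2+\varepsilon$, $c_a=\omega_t+\varepsilon$ and $c_u=0$. Lemma~\ref{lem:stage}(c) gives $B_t$.
\end{itemize}
Each strict inequality needed to apply the lemma holds with slack at least $\varepsilon$.

Now suppose that the continuation vectors are within $\eta$ of the reference vectors, where $4\eta<\varepsilon$. A win by a non-mover leaves the state unchanged. By the Markov property, Lemma~\ref{lem:stage} therefore still applies, with the same $c_i$ as above. The gain and the resistances change by at most $2\eta$. So the same case of the lemma holds, the winner is the same, and the price changes by at most $2\eta$. In a stage of indifference, all $|d_i(j)|$ are at most $2\eta$, and so is the price. In either situation the new payoff vector is within $3\eta$ of its reference.

Over the $2k$ items the error thus stays at most $9^k\eta_0<\varepsilon/4$, and the induction is valid throughout. Hence $w$ wins every $I_t$, and the closing items are allocated as in Lemma~\ref{lem:Y}. This gives $\SW<19+\eta_0<20$. The alternative allocation in the proof of Theorem~\ref{thm:main} gives $\OPT>k+22$. After appending a worthless item if $m$ is odd, we obtain $\OPT/\SW>m/40$. \qed

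\end{document}
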